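# Mueller polarimetry with undetected photons and its minimum dose

Claude

*Autonomous unpublished manuscript*

**Abstract:** We study depolarizing samples placed in the idler arm of a nonlinear interferometer. Low-gain interference fringes depend only on the mean Jones matrix of the sample and cannot distinguish depolarization from loss. We show that correlations between the signal photons of the two crystals give all sixteen elements of the Mueller matrix, at any gain and without phase stabilization or detection of the idler. We derive two measurement methods and bound the idler dose that any unseeded single-pass interferometer requires. For a dim probe and a readout gain $m$, measuring an element with worst-case error $\varepsilon$ takes asymptotically $3(1+m)/(m\varepsilon^2)$ photons. This value is the exact optimum for twelve of the elements and is within a factor of 3/2 of the optimum for the other four. The work is theoretical.

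## 1. Introduction

Induced coherence [1] transfers the effect of a sample on idler photons to signal photons of another wavelength. It allows infrared (IR) imaging and spectroscopy with detectors for visible light [2, 3]. Paterova et al. applied it to polarimetry and obtained the retardation of waveplates from the phase and the visibility of the signal fringes [4].

Later works addressed Faraday rotation [5], the polarization state of the idler [6], and birefringence together with diattenuation [7]. Arya et al. proposed a reconstruction of the full Jones matrix [8], and Rajeev and Lahiri treated a single non-unitary operator in any dimension [9]. Recently, Zeja et al. showed how to read seven Jones parameters from one spectrometer frame, and noted that such a low-gain frame leaves the decoherent part of the channel unresolved [10]. Precision limits have been derived for a deterministic transmission and phase [11, 12] and for the Jones parameters [10]. A depolarizing sample, however, has no single Jones matrix. It is described by the sixteen elements of its Mueller matrix.

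In this work, we give two methods that measure the complete Mueller matrix with undetected photons, including for samples that produce no fringes. We then prove a lower bound on the dose for all unseeded single-pass interferometers and all measurements of the signal light, and show that the second method reaches it for a dim probe. The methods build on known effects. Induced emission at finite gain was analyzed in [13]. Injection of a heralded photon into a parametric amplifier underlies optimal cloning and the universal NOT gate [14, 15]. Remote preparation of the probe is used in ancilla-assisted process tomography [16], and intensity correlations are known to survive phase noise [17, 18]. To our knowledge, the Mueller reconstruction from signal photons alone and its optimal dose are new.

## 2. Theory

We consider one spatial and temporal mode with two polarizations, and call one use of it a shot. Let $i$ be the column of the two idler annihilation operators. A passive sample acts as $i'=Ji+(1-JJ^\dagger)^{1/2}e$, where $\|J\|\le1$ and $e$ is a vacuum field. We describe depolarization by an ensemble of Jones matrices [19], with $J$ drawn independently in each shot from an unknown distribution. The Mueller matrix is

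$$M_{\mu\nu}=\tfrac12\,\mathbb E\,\mathrm{tr}(\sigma_\mu J\sigma_\nu J^\dagger),\qquad \mu,\nu=0,\dots,3, \tag{1}$$

where $\sigma_0=1$, $\sigma_1=\mathrm{diag}(1,-1)$, and $\sigma_2,\sigma_3$ are the other Pauli matrices.

By a *network* we mean any finite arrangement of non-degenerate parametric amplifiers with undepleted pumps and of passive, possibly lossy, linear optics that does not mix the two wavelengths. All inputs are vacuum. The probe crosses the sample once per shot, with a round trip counted as one sample, and the idlers are then discarded. The Michelson, Zou–Wang–Mandel and multi-crystal interferometers are examples.

The column of output signal creation operators of any network can be written as (see Appendix A.1)

$$s_{\rm out}^\dagger=Us^\dagger+U's_0^\dagger+Vi'+V'i_0,\qquad UU^\dagger+U'U'^\dagger=1+VV^\dagger+V'V'^\dagger. \tag{2}$$

Here $s$ are the two modes entangled with the probe, and $s_0,i_0$ are vacuum modes. Let $N_{jk}=\langle i_k^\dagger i_j\rangle$ be the coherency matrix of the probe, so that the dose per shot is $\mathrm{tr}N$. We say that the network has *probe brightness* at most $n$ if $\|N\|\le n$, and *readout gain* at most $m$ if $\|V\|^2\le m$. The latter means that an idler photon leaving the sample stimulates on average at most $m$ signal photons. We write

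$$\lambda=\frac{m}{1+m},\qquad X=[N(N+1)]^{1/2}.$$

For fixed $J$, the signal light is in the zero-mean, phase-insensitive Gaussian state with $\Gamma_{jk}=\langle s^\dagger_{{\rm out},j}s_{{\rm out},k}\rangle$ given by $\Gamma=\Gamma_0+\Delta$, where

$$\Gamma_0=UNU^\dagger+VV^\dagger+V'V'^\dagger,\qquad \Delta=VJXU^\dagger+UXJ^\dagger V^\dagger+VJNJ^\dagger V^\dagger. \tag{3}$$

In the single-pair approximation the state is linear in $\Gamma$, and the last term of $\Delta$, of order $nm$, is dropped. All signal statistics then depend on the sample only through $\mathbb EJ$. Depolarization can therefore be identified only from events with at least two pairs.

Both of our methods use the following network. A first source emits $n$ pairs per polarization mode, and its signal forms beam 1. Its idler crosses the sample and enters a second source with polarization-independent gain $m$, whose signal forms beam 2. The two signal beams are never superposed. Equation (3) gives

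$$\Gamma_{11}=n,\qquad \Gamma_{21}=\Gamma_{12}^\dagger=\sqrt{mn(n+1)}\,J,\qquad \Gamma_{22}=m(1+nJJ^\dagger). \tag{4}$$

We label signal polarizations by complex-conjugate Jones vectors, so that the two photons of a pair carry the same label. The Stokes operators of a signal beam are then $S_\mu=\sum_{jk}(\sigma_\mu)_{kj}s_j^\dagger s_k$.

*Method 1. Covariance of the Stokes parameters.* For fixed $J$, Wick's theorem gives $\mathrm{tr}(\sigma_\mu\Gamma_{21}\sigma_\nu\Gamma_{12})$ for the covariance of $S^{(2)}_\mu$ and $S^{(1)}_\nu$. The mean of $S^{(1)}_\nu$ does not depend on $J$. Averaging over the ensemble therefore yields

$$\mathrm{Cov}\big(S^{(2)}_\mu,S^{(1)}_\nu\big)=2mn(n+1)\,M_{\mu\nu}. \tag{5}$$

This identity is exact at any gain. Detection efficiencies $\eta_1,\eta_2$ multiply it by $\eta_1\eta_2$, so one measurement without the sample calibrates it. Thermal emission of the sample changes only $\Gamma_{22}$ and does not bias it.

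The same calculation applies when both sources cover $d$ modes. It gives the covariance $mn(n+1)\,\mathbb E\,\mathrm{tr}(O_2JO_1J^\dagger)$ for any Hermitian mode observables $O_1,O_2$. This determines the whole map $\rho\mapsto\mathbb E\,J\rho J^\dagger$, whatever its Kraus rank. It also covers static samples that depolarize by scattering among the amplified modes.

*Method 2. Heralded degree of polarization.* Let $|a\rangle$ and $|b\rangle$, with $a,b=1,2$, be eigenvectors of $\sigma_\nu$ and $\sigma_\mu$ with eigenvalues $x_a$ and $y_b$. For the index 0 any basis may be used; for $\mu\neq0$ we take $y_1=1$ and $y_2=-1$. We analyze beam 1 in the basis $|a\rangle$ and keep the shots in which it contains exactly one photon. This happens with probability $P=2n/(1+n)^3$, and prepares one idler photon in the state $|a\rangle$, with $a$ uniformly distributed.

We count $j_1$ and $j_2$ photons in the modes $|b\rangle$ of beam 2 and put $j=j_1+j_2$. An amplified mode emits $j_b$ signal photons with probability $(1-\lambda)\lambda^{j_b}$ if its idler input is empty. If the input holds one photon, the probability is $(1+j_b)(1-\lambda)^2\lambda^{j_b}$. With $T_{ba}=\mathbb E|\langle b|J|a\rangle|^2$ and $T_a=T_{1a}+T_{2a}$, we obtain

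$$p(j_1,j_2|a)=(1-\lambda)^2\lambda^j\Big[1-T_a+\tfrac{1-\lambda}{2}\big\{T_a(j+2)+(T_{1a}-T_{2a})(j_1-j_2)\big\}\Big]. \tag{6}$$

For $\mu\ne0$ we record

$$Y=\frac{3}{\lambda}\,x_a\,\frac{j_1-j_2}{j+2}. \tag{7}$$

At fixed $j$, odd powers of $j_1-j_2$ sum to zero, and $\sum(j_1-j_2)^2=j(j+1)(j+2)/3$. Using $\sum_j j(j+1)\lambda^j=2\lambda/(1-\lambda)^3$, we find

$$\mathbb EY=\tfrac12\sum_a x_a(T_{1a}-T_{2a})=M_{\mu\nu},$$

$$\mathbb E[Y^2|a]=\frac{3}{\lambda}T_a+\frac{3(1-\lambda)^2}{\lambda^2}(1-T_a)\sum_j\frac{j(j+1)}{j+2}\lambda^j\le\frac3\lambda. \tag{8}$$

The inequality follows from $(j+1)/(j+2)\le1$ and $\sum_j j\lambda^j=\lambda/(1-\lambda)^2$.

For $\mu=0$ we record $Y=x_a(j/m-3)$. The count $j$ has mean $3m$ and variance $3m(1+m)$ if the idler survives. It has mean $2m$ and variance $2m(1+m)$ otherwise. Hence $\mathbb EY=M_{0\nu}$ for $\nu\neq0$, and $\mathbb EY=M_{00}-1$ for $\nu=0$. Again,

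$$\mathbb E[Y^2|a]=\frac{3T_a}{\lambda}+(1-T_a)\Big(\frac2\lambda+1\Big)\le\frac3\lambda .$$

After $R$ shots we divide the sum of the recorded values by $RP$, adding 1 in the case of $M_{00}$. The estimate $\hat M_{\mu\nu}$ is unbiased. The dose is $D=2nR$, so for every passive sample

$$\mathbb E(\hat M_{\mu\nu}-M_{\mu\nu})^2\le\frac{3}{\lambda RP}=\frac{3(1+n)^3}{\lambda D}. \tag{9}$$

## 3. Proposed experiment

No experiment or simulation was performed. The network of Eq. (4) can be built from two crossed-crystal sources of the type used in [6, 10], with the walk-off compensated and a pulsed pump defining the shots. In the folded geometry of [4], the signal mirror is replaced by a polarimeter for beam 1. The signal from the return pass goes to a second polarimeter. In that case $J$ is the round-trip matrix.

Three analyzer settings in each beam give all sixteen elements. All adjustable polarization optics work at the signal wavelength, and the sample is not rotated. Phase stabilization is unnecessary because Eqs. (5) and (6) do not depend on the overall phase of $J$.

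Method 2 assumes number-resolving detectors and lossless heralding. Loss in beam 2 only replaces $m$ by $\eta_2m$. Method 1 is unbiased for any loss in either beam.

## 4. Results and discussion

### 4.1 Samples with identical fringes

Table I lists samples that single-pair interference cannot distinguish, because they share the same $\mathbb EJ$. Both methods separate them.

**Table I. Mean Jones matrices and Mueller matrices.** The signs, the phase $\varphi$ and the index $k=0,\dots,3$ are uniformly distributed.

| Sample | $J$ | $\mathbb EJ$ | $M$ |
|---|---|---|---|
| Attenuator | $\sigma_0/\sqrt2$ | $\sigma_0/\sqrt2$ | diag(½, ½, ½, ½) |
| Phase jitter | $e^{\pm i\pi/4}\sigma_0$ | $\sigma_0/\sqrt2$ | diag(1, 1, 1, 1) |
| Fluctuating retarder | $e^{\pm i\pi\sigma_1/4}$ | $\sigma_0/\sqrt2$ | diag(1, 1, 0, 0) |
| Opaque sample | $0$ | $0$ | $0$ |
| Ideal depolarizer | $e^{i\varphi}\sigma_k$ | $0$ | diag(1, 0, 0, 0) |

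The measurement of [4] is a special case. For a waveplate, the round-trip matrix has eigenvalues proportional to $e^{\pm i\delta}$. Since $\mathrm{tr}M=\mathbb E|\mathrm{tr}J|^2$, we have $\cos^2\delta=\mathrm{tr}M/(4M_{00})$ at any orientation of the plate.

### 4.2 Minimum dose

A *strategy* consists of finitely many shots, each using a network with brightness at most $n$ and readout gain at most $m$. The network may depend on earlier outcomes. Any measurement of the signal light is allowed, including joint measurements on stored shots, and the estimator may be biased. The expected total dose must not exceed $D$ for any sample.

Let $\varepsilon^2_{\mu\nu}(D)$ be the infimum over strategies of the worst-case mean square error for $M_{\mu\nu}$. Define

$$C_{\mu\nu}(n,m)=\liminf_{D\to\infty}D\,\varepsilon_{\mu\nu}^2(D).$$

**Theorem.** *For all $n,m>0$ and all sixteen elements,*

$$\frac{2}{1+3n}\,\frac{1+m}{m}\;\le\;C_{\mu\nu}(n,m)\;\le\;3\,\frac{1+m}{m}. \tag{10}$$

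*For the twelve elements with $\mu\neq0$ and every $m>0$,*

$$\lim_{n\to0}C_{\mu\nu}(n,m)=3\,\frac{1+m}{m}. \tag{11}$$

The upper bound follows from Eq. (9) by spreading the dose over many dim shots. The lower bounds are proved in Appendices A.2–A.4.

### 4.3 Discussion

Equation (11) shows that, for a dim probe, no additional crystals, reference beams, feedback or collective measurements improve on Method 2 for these twelve elements. Equation (10) also covers the usual regime $n\approx m\ll1$. There, the optimal dose lies between approximately $2/(m\varepsilon^2)$ and $3/(m\varepsilon^2)$.

The factor of three has a simple origin at small $m$. For a lossless sample, a heralded idler is followed by a photon in beam 2 with probability $3m$. That photon retains one third of the idler polarization, as in the universal NOT gate [15]. The variance per probe photon is thus $9/(3m)$.

For comparison, the same heralded source followed by an ideal IR polarimeter needs a dose of $1/\varepsilon^2$ in the worst case. Leaving the idler undetected multiplies this by 3003 at $m=10^{-3}$, by 6 at $m=1$, and by 3 as $m\to\infty$. Gain should therefore be placed after the sample, where it adds no exposure. At the very low gains of continuous-wave sources, Eq. (10) shows that a large dose is unavoidable.

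Some questions remain open. We have not determined the exact constant for the first row of $M$ or at finite $n$, and the lower bound weakens for $n\gg1$. Cycling through the nine settings measures the whole matrix with nine times the dose of Eq. (9). This is optimal in order for $n\lesssim1$, but we do not claim that its constant is optimal. The lower bounds do not cover seeded schemes, frequency conversion, repeated probing of the sample, or samples known to stay constant over many shots.

## 5. Conclusions

We extended polarimetry with undetected photons from the Jones matrix to the complete Mueller matrix, which equals the normalized covariance of the Stokes parameters of the two signal beams. A heralded version of the measurement reaches error $\varepsilon$ on any element with $3(1+m)/(m\varepsilon^2)$ idler photons in the dim-probe limit. For twelve of the elements, no unseeded single-pass interferometer does better asymptotically in that limit. The methods separate depolarization from absorption without an IR detector.

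## Appendix. Supplementary materials

### *A.1 Standard form of a network*

Every element of a network maps linear combinations of idler annihilation operators and signal creation operators to combinations of the same kind. By polar decomposition, the probe is

$$i=(1+N)^{1/2}i_{\rm in}+N^{1/2}s_{\rm in}^\dagger,$$

where $i_{\rm in}$ and $s_{\rm in}$ each consist of two orthonormal vacuum input modes. Unused modes are added if necessary. Define $s^\dagger=N^{1/2}i_{\rm in}+(1+N)^{1/2}s_{\rm in}^\dagger$.

The operators $i$, $s^\dagger$ and the remaining inputs $i_0,s_0^\dagger$ span all such combinations. Those that bypass the sample commute with $i^\dagger$ and so contain no $i$. This gives Eq. (2), whose constraint is the commutation relation of the outputs. Equation (3) follows from

$$\langle s_j^\dagger s_k\rangle=N_{jk},\qquad \langle i'_js_k\rangle=(JX)_{jk},\qquad \langle i'_ji_k'^\dagger\rangle=(1+JNJ^\dagger)_{jk}.$$

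Below, signal density matrices are understood in the conjugate labelling of Section 2, which affects no trace or norm. We write $\|\cdot\|_2$ for the Hilbert–Schmidt norm.

### *A.2 From Fisher information to dose*

For $\rho\ge0$ and Hermitian $\dot\rho$, the quantum Fisher information is

$$F(\rho,\dot\rho)=\sup_{L=L^\dagger}\big[2\,\mathrm{tr}L\dot\rho-\mathrm{tr}\rho L^2\big]=\sup_{L=L^\dagger}\frac{(\mathrm{tr}L\dot\rho)^2}{\mathrm{tr}\rho L^2}. \tag{A1}$$

It bounds the Fisher information of every measurement, is additive for independent states, and cannot increase under channels [20, 21]. By Eq. (A1), it is subadditive under sums of pairs $(\rho,\dot\rho)$, and $\rho\ge c\rho'$ implies $F(\rho,\dot\rho)\le F(\rho',\dot\rho)/c$. In terms of the eigenvalues $p_k$ of $\rho$,

$$F=\sum_{kl}\frac{2|\dot\rho_{kl}|^2}{p_k+p_l}\le\|\rho^{-1/4}\dot\rho\,\rho^{-1/4}\|_2^2. \tag{A2}$$

Consider a family of samples with $M_{\mu\nu}$ ranging over an interval. Suppose that every allowed network satisfies $F\le f\,\mathrm{tr}N$ throughout this interval. Each shot appends to the observer's memory a fresh state selected by the classical record, and all other operations are independent of the sample. The total information is therefore at most $fD$.

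The van Trees inequality [22] bounds the mean square error, averaged over a smooth prior vanishing at the endpoints, from below by $1/(fD+I_0)$. Here $I_0$ is the Fisher information of the prior and does not depend on $D$. Hence

$$C_{\mu\nu}\ge1/f. \tag{A3}$$

We use the following family, with $0<w<1/2$, $0<\tau\le1$ and $|\vartheta|\le1/2$. With probability $\frac w4(1+\vartheta x_ay_b)$, the sample is $J=\tau e^{i\varphi}|b\rangle\langle a|$ with uniform $\varphi$. With the remaining probability, which is at least $1-2w$, it is a background sample. The background is opaque in A.3, and is the ideal depolarizer in A.4, where $\mu\neq0$. In both cases $M_{\mu\nu}=\text{const}+\tau^2w\vartheta/2$.

Let $\rho_{ab}$ and $\rho_{\rm bg}$ be the corresponding signal states, averaged over $\varphi$. With the dot denoting $\partial/\partial M_{\mu\nu}$,

$$\rho\ge(1-2w)\rho_{\rm bg},\qquad \dot\rho=\frac1{2\tau^2}\sum_{ab}x_ay_b(\rho_{ab}-\rho_{\rm bg}). \tag{A4}$$

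### *A.3 Lower bound at arbitrary gain*

The background state is the Gaussian state $\rho_0$ with matrix $\Gamma_0$. We use the second-moment method for mixtures [23].

*Overlap of Gaussian states.* We work on the range of $\Gamma_0$, which contains that of $\Delta$. Put

$$q(\Gamma)=\Gamma(1+\Gamma)^{-1},\quad G=q(\Gamma_0)^{1/2},\quad Z=[\Gamma_0(1+\Gamma_0)]^{-1/2},\quad \Xi=Z^{1/2}\Delta Z^{1/2}.$$

Let $P_k$ project onto the symmetric subspace of $k$ photons. We use the standard formulas

$$\rho[\Gamma]=\frac{\bigoplus_kP_k\,q(\Gamma)^{\otimes k}}{\det(1+\Gamma)},\qquad \sum_k\mathrm{tr}P_kO^{\otimes k}=\frac1{\det(1-O)},$$

where the second holds when $O$ has spectral radius below one. If $\|\Xi\|<1$, then $\Gamma<\Gamma_0+Z^{-1}=G(1-G)^{-1}$, and so $q(\Gamma)<G$. For two such states the sums converge, and

$$\mathrm{tr}\big(\rho_0^{-1/2}\rho[\Gamma]\rho_0^{-1/2}\rho[\Gamma']\big)=\frac{\det(1+\Gamma_0)\det G}{\det[(1+\Gamma)G(1+\Gamma')-\Gamma G^{-1}\Gamma']}.$$

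We have $(1+\Gamma_0)G=\Gamma_0G^{-1}=Z^{-1}$ and $G^{-1}-G=Z$. The matrix in the denominator is therefore $Z^{-1}-\Delta Z\Delta'$, and the overlap equals

$$\frac1{\det(1-\Xi\Xi')}=\sum_k\mathrm{tr}\big(P_k\Xi^{\otimes k}\Xi'^{\otimes k}\big).$$

Together with Eqs. (A2) and (A4), this gives

$$(1-2w)F\le\sum_{k\ge1}\|R_k\|_2^2,\qquad R_k=\frac1{2\tau^2}\sum_{ab}x_ay_b\,\mathbb E_\varphi\,P_k\Xi_{ab}^{\otimes k}. \tag{A5}$$

*Three contractions.* Define

$$A=Z^{1/2}UX^{1/2},\qquad B=\lambda^{-1/4}Z^{1/2}V,\qquad W=\sqrt2\,P_2(A\otimes B),$$

with $A$ restricted to the range of $N$. We show that each has norm at most one.

Equations (2) and (3) and the bound $VV^\dagger\le m$ imply

$$\Gamma_0\ge UNU^\dagger+VV^\dagger,\qquad 1+\Gamma_0\ge U(1+N)U^\dagger,\qquad 1+\Gamma_0\ge VV^\dagger/\lambda.$$

Multiplying on both sides by $Z^{1/2}$ and writing $Q=q(N)$, we obtain

$$G\ge AQ^{1/2}A^\dagger+\lambda^{1/2}BB^\dagger,\qquad G^{-1}\ge AQ^{-1/2}A^\dagger,\qquad G^{-1}\ge\lambda^{-1/2}BB^\dagger.$$

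The last two inequalities are equivalent to $A^\dagger GA\le Q^{1/2}$ and $B^\dagger GB\le\lambda^{1/2}$. We insert the first inequality into these. With $\alpha=A^\dagger A$, $\beta=A^\dagger B$, $\gamma=B^\dagger B$ and $h=(Q/\lambda)^{1/2}$, the result is

$$\alpha h\alpha+\beta\beta^\dagger\le h,\qquad \gamma^2+\beta^\dagger h\beta\le1. \tag{A6}$$

In particular, the eigenvalues of $\alpha$ and $\gamma$ are at most one, so $\|A\|,\|B\|\le1$.

Next, $W^\dagger W=\alpha\otimes\gamma+\Sigma$, where $\Sigma=(\beta\otimes\beta^\dagger)\,\mathrm{Swap}$ is Hermitian. Let $h$ act on the first tensor factor, and put

$$u_1=h^{1/2}\alpha h^{1/2},\quad u_2=(h^{1/2}\beta\beta^\dagger h^{1/2})^{1/2},\quad v_1=\gamma,\quad v_2=(\beta^\dagger h\beta)^{1/2}.$$

Since $\Sigma h\Sigma=\beta\beta^\dagger\otimes\beta^\dagger h\beta$, we have $|h^{1/2}\Sigma h^{1/2}|=u_2\otimes v_2$. Therefore

$$h^{1/2}W^\dagger Wh^{1/2}\le\Omega:=u_1\otimes v_1+u_2\otimes v_2.$$

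By Eq. (A6), $u_1^2+u_2^2\le h^2$ and $v_1^2+v_2^2\le1$. Writing $\Omega$ as the row $(u_1\otimes1,\;u_2\otimes1)$ times the column with entries $1\otimes v_1$ and $1\otimes v_2$ gives $\Omega^2\le h^2\otimes1$. The square root is operator monotone [24], so $\Omega\le h\otimes1$. Hence $\|W\|\le1$.

*Evaluation of the series.* In this notation,

$$\Xi=\lambda^{1/4}\big(BJX^{1/2}A^\dagger+\text{h.c.}\big)+\lambda^{1/2}BJNJ^\dagger B^\dagger.$$

Put $\kappa^4=\lambda\,\mathrm{tr}X^2$, so that $\kappa^4\le\lambda(1+n)\,\mathrm{tr}N\le2n(1+n)$. Then $\|\Xi_{ab}\|_2\le2\tau\kappa+\tau^2\kappa^2$, which is below one for small $\tau$, uniformly over networks. Averaging over $\varphi$ gives

$$R_1=\tfrac12\lambda^{1/2}\,\mathrm{tr}(\sigma_\nu N)\,B\sigma_\mu B^\dagger,$$

$$R_2=\tfrac12\lambda^{1/2}\,W\big(X^{1/2}\sigma_\nu X^{1/2}\otimes\sigma_\mu\big)W^\dagger+O(\tau^2\kappa^4).$$

For $k\ge3$ we use $\|R_k\|_2\le2\tau^{-2}(2\tau\kappa+\tau^2\kappa^2)^k$. Because $B$ and $W$ are contractions,

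$$\|R_1\|_2^2\le\tfrac\lambda2(\mathrm{tr}N)^2\le\lambda n\,\mathrm{tr}N,\qquad \sum_{k\ge2}\|R_k\|_2^2\le\tfrac12\kappa^4\,[1+O(\tau^2)].$$

The implied constants depend only on $n$. Equation (A5) becomes

$$F\le\frac{\lambda(1+3n)}2\,\frac{1+O(\tau^2)}{1-2w}\,\mathrm{tr}N.$$

We apply Eq. (A3) and then let $\tau,w\to0$. This proves the lower bound in Eq. (10). ∎

### *A.4 Exact constant for a dim probe*

Here $\mu\ne0$, $\tau=1$, and the background is the ideal depolarizer of Table I. The gain $m$ is fixed.

*Reduction of the readout.* Let $\tilde U=(U,U')$ act on $\tilde s=(s,s_0)$, and put $K=\tilde U^\dagger(\tilde U\tilde U^\dagger)^{-1}V$. Then $\tilde UK=V$ and

$$K^\dagger K\le V^\dagger(1+VV^\dagger)^{-1}V\le\lambda.$$

We add two vacuum signal modes, extending $K$ by the rows $(\lambda-K^\dagger K)^{1/2}$ and $\tilde U$ by zero columns. Now $K/\sqrt\lambda$ is an isometry, and Eq. (2) factorizes as

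$$s'^\dagger=(1-KK^\dagger)^{-1/2}(\tilde s^\dagger+Ki'),\qquad s_{\rm out}^\dagger=\tilde U(1-KK^\dagger)^{1/2}s'^\dagger+V'i_0.$$

The second step is a channel that does not depend on the sample, so omitting it cannot decrease $F$. The first step amplifies two signal modes with gain $m$, one for each idler polarization. It leaves the other signal modes unchanged, and we call these the bypass modes.

*Separation by pair number.* The random phase removes all coherence between different numbers $k$ of probe pairs. By subadditivity, the sectors $k\ge2$ contribute at most their probability times the Fisher information of the mixing weights, which is at most $8/w$. Since

$$\Pr(k\ge2)\le\tfrac12\mathbb E\,k(k-1)=\tfrac12\big[(\mathrm{tr}N)^2+\mathrm{tr}N^2\big]\le2n\,\mathrm{tr}N,$$

their contribution is at most $16n\,\mathrm{tr}N/w$.

For $k\le1$, we omit the common factor $\det(1-Q)\le1$. The depolarizer leaves the modes $(s,i')$ in the vacuum plus the one-pair term $Q\otimes\sigma_0/2$. The derivative in Eq. (A4) is

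$$Q^{1/2}\sigma_\nu Q^{1/2}\otimes\sigma_\mu/2,$$

because the terms with no transmitted photon cancel by $\sum_by_b=0$. Let $\omega_0$, $\omega_1$ and $\dot\omega$ be the signal outputs of the amplifier for these three operators. Then $-\omega_1\le\dot\omega\le\omega_1$, and

$$F\le\frac{F(\omega_0+\omega_1,\dot\omega)}{1-2w}+\frac{16n}w\,\mathrm{tr}N. \tag{A7}$$

*The heralded part.* Let $\Pi$ project onto one photon in the bypass modes and $\Pi^\perp$ onto none. Let $E$ be the projection of the modes $s$ onto the bypass modes. Under $\Pi$, the amplified signal modes start in vacuum. As in Eq. (6),

$$\Pi\omega_1\Pi=\Psi\Psi^\dagger,\qquad \Pi\dot\omega\Pi=\Psi H\Psi^\dagger,$$

where

$$\Psi=EQ^{1/2}\otimes\Big[\tfrac12(1-\lambda)^3\lambda^j(j+2)\Big]^{1/2},\qquad H=\sigma_\nu\otimes\frac{j_1-j_2}{j+2}.$$

The sum evaluated in Eq. (8) gives

$$\|\Psi H\|_2^2\le\frac\lambda3\,\mathrm{tr}Q. \tag{A8}$$

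*The remaining part.* The operators $\omega_0,\omega_1,\dot\omega$ are block diagonal in the total number $l$ of signal photons. In block $l$ we have $\omega_0=r_l\Pi^\perp$ with $r_l=(1-\lambda)^2\lambda^l$. Let $t_l$ be the trace of $\omega_1$ in that block, and $f_l$ its contribution to $\|\Psi H\|_2^2$. Then $f_l\le t_l$ and $\|\dot\omega\|_2\le t_l$ within the block.

For Hermitian $L$ on the block, put $u=\sqrt{r_l}\,\|L\Pi^\perp\|_2$ and $v=\|L\omega_1^{1/2}\|_2$, so that $\mathrm{tr}(\omega_0+\omega_1)L^2=u^2+v^2$. The Cauchy–Schwarz and triangle inequalities give

$$|\mathrm{tr}L\,\Pi\dot\omega\Pi|\le\sqrt{f_l}\,\|L\Pi\omega_1^{1/2}\|_2\le\sqrt{f_l}\,v+t_lu/\sqrt{r_l},$$

$$|\mathrm{tr}L(\dot\omega-\Pi\dot\omega\Pi)|\le2t_lu/\sqrt{r_l}.$$

By Eq. (A1), the block contributes at most $f_l+9t_l^2/r_l$.

An amplified one-pair state is obtained by applying two ladder operators to the amplified vacuum, whose signal number distribution is $(l+1)r_l$. Consequently $t_l\le c_m(l+1)^3\lambda^l\,\mathrm{tr}Q$, where $c_m$ depends only on $m$. Thus $\sum_lt_l^2/r_l=O\big((\mathrm{tr}Q)^2\big)$.

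Finally, $\mathrm{tr}Q\le\mathrm{tr}N\le2n$, so Eqs. (A7) and (A8) give

$$F\le\Big[\frac{\lambda}{3(1-2w)}+O(n)\Big]\mathrm{tr}N$$

uniformly over networks at fixed $m$ and $w$. We apply Eq. (A3), let $n\to0$, and then let $w\to0$. Together with the upper bound in Eq. (10), this proves Eq. (11). ∎
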